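\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\def\N{\mathbb{N}}
\def\one{\mathbf{1}}
\def\ph{\varphi}

\begin{document}
\title[Highly connected subgraphs]{Highly connected subgraphs of asymptotically optimal chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g(m,k)$ be the largest chromatic number of a graph having no $k$-connected subgraph of chromatic number at least $m$. Alon, Kleitman, Thomassen, Saks and Seymour showed in 1987 that $g(m,k)\ge m+k-3$, while the best upper bounds in the literature are of the form $m+2k-O(1)$. We prove that the lower bound gives the right coefficient of $k$ as soon as $m$ exceeds a constant multiple of $k$: for all $m\ge 10^4k$, we have $g(m,k)=m+k+O(k^{7/8})$. In particular, for each small fixed $\alpha>0$, every graph of chromatic number $n$ has a subgraph of connectivity at least $\alpha n$ and chromatic number at least $(1-\alpha-o(1))n$, and the constant $1-\alpha$ is best-possible.
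\end{abstract}

\maketitle

\section{Introduction}
Arguments about graphs of large chromatic number often begin by passing to a highly connected subgraph; see~\cite{DP} for an instance related to Hadwiger's conjecture, and~\cite{NO} for one related to $\chi$-boundedness. Our subject is the amount of chromatic number that this step costs.

For $m,k\in\N$, write $g(m,k)$ for the largest chromatic number of a graph with no $k$-connected subgraph of chromatic number at least $m$. Alon, Kleitman, Thomassen, Saks and Seymour~\cite{Alon} proved that $g(m,k)$ is finite, and that $g(m,k)\ge m+k-3$. Their upper bound was improved by Chudnovsky, Penev, Scott and Trotignon~\cite{CPST}, and then by Penev, Thomass\'e and Trotignon~\cite{PTT}, who obtained $g(m,k)\le m+2k-5$ for $k \ge 2$ and $m\ge 2k^2$. Gir\~ao and Narayanan~\cite{GN} were the first to find subgraphs whose connectivity and chromatic number are both linear in the chromatic number of the host graph, showing that $g(k,k)\le 7k$. Nguyen~\cite{Nguyen} refined their method to prove, for $m,k\ge2$, that
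\begin{equation}\label{e:nguyen}
g(m,k)\le\max\{m+2k-5,\ 49k/16\},
\end{equation}
and Polavarapu~\cite{Pol} has recently replaced $49k/16$ by $3k-3$.

These results leave a factor of two in the cost of connectivity: one must sometimes give up about $k$ colours, and one never needs to give up more than about $2k$. Gir\~ao and Narayanan~\cite{GN} suggested that the lower bound is closer to the truth, and proposed determining $g(m,k)$ when $m$ is much larger than $k$. Our main result removes the factor of two, and only requires $m$ to be linear in $k$.

\begin{theorem}\label{mainthm}
There is an absolute constant $c_0$ such that, for all $m,k\in\N$ with $m\ge10^4k$, every graph of chromatic number greater than $m+k+c_0k^{7/8}$ contains a $k$-connected subgraph of chromatic number at least $m$.
\end{theorem}

Thus $g(m,k)=m+k+O(k^{7/8})$, uniformly over $m\ge10^4k$. Neither $10^4$ nor $7/8$ has been optimised, but the argument does not reach the diagonal case $m=k$, which we leave open.

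The range $m=\Theta(k)$ is where the main difficulty lies. There, Theorem~\ref{mainthm} gives the sharp rate of exchange between connectivity and chromatic number.

\begin{theorem}\label{mainthm2}
Fix $0<\alpha<1/10001$ and let $n$ be large. Every graph of chromatic number $n$ has a subgraph of connectivity at least $\alpha n$ and chromatic number at least $(1-\alpha)n-O(n^{7/8})$. On the other hand, there is a graph of chromatic number $n$ whose subgraphs of connectivity at least $\alpha n$ all have chromatic number at most $(1-\alpha)n+2$.
\end{theorem}

Here is the idea of the proof. We cut the graph along small cutsets into $m$-colourable pieces. In~\cite{GN,Nguyen}, one side of each cutset dictates the colours of the whole cutset, so a piece can inherit about $2k$ pre-coloured vertices. We instead let each vertex of the cutset choose a side at random, with probabilities balanced so that each piece inherits at most about $k$ vertices. With an unlimited palette, each piece would now see at most $m+k+o(k)$ colours. With a palette of that size, however, a piece may need almost every colour, and it cannot use a colour that appears next to all of its colour classes. The number of such colours can be of order $k^2/m$, which is linear in $k$ when $m=\Theta(k)$. The main point is that a piece loses many colours only if many of its classes meet cutsets, and that we can then win back as many colours by merging classes across those same cutsets.

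We borrow several ideas from the method of templates, which originates in~\cite{CPST} and was developed in~\cite{PTT,GN}: we measure pre-coloured vertices and forbidden colours by one additive weight, treat the heavier side of a cutset first, and colour a set as soon as too many colours are forbidden on it. As in~\cite{Pol}, the final step uses Hall's theorem.

Section~\ref{s:prelim} sets up the objects used in the argument, Section~\ref{s:proof} contains the proofs of the two theorems, and Section~\ref{s:conc} describes what remains open.

\section{Preliminaries}\label{s:prelim}
All graphs are finite and simple. For a real function $h$ and a subset $S$ of its domain, we write $h(S)=\sum_{v\in S}h(v)$, and $\one_S$ denotes the indicator function of $S$. We use McDiarmid's inequality~\cite{McD}: if a random variable $Q$ is determined by $n$ independent variables, and changing any one of them changes $Q$ by at most $d$, then $\mathbb{P}(Q>\mathbb{E}Q+t)\le\exp(-2t^2/(nd^2))$ for all $t>0$.

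We fix a sufficiently large $k$, an integer $m\ge10^4k$, and a graph $G=(V,E)$ with no $k$-connected subgraph of chromatic number at least $m$. Set
\[
\Lambda=k^{1/8},\qquad \Delta=k^{7/8},\qquad K=k+3\Delta,\qquad \theta=\frac{K}{k+2\Delta},
\]
and let $q=m+k+\lceil9\Delta\rceil$ and $R=q/4$. We may assume that $\Delta\le k/20$. Let $T$ be the least integer with $\theta^T\ge2\Lambda$, so that $T=O(\Lambda\log k)$. Our aim is to show that $\chi(G)\le q$, using three notions: budgets, gluings and weights.

\subsection*{Budgets}
We build a rooted binary tree whose nodes are subsets of $V$, starting from the root $V$. A node $U$ is a leaf if $\chi(G[U])\le m$. Otherwise $|U|>k$ and $G[U]$ is not $k$-connected, so $U$ is the union of two proper subsets $A$ and $B$ such that $X=A\cap B$ has fewer than $k$ vertices and no edge joins $A\setminus X$ to $Y=B\setminus X$. We make $A$ and $B$ the children of $U$. We write $A_U$, $B_U$, $X_U$ and $Y_U$ when $U$ needs to be specified, and similarly for other quantities attached to $U$. Different positions in the tree count as different nodes, and we regard each node as lying \emph{below} itself and its ancestors.

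Working down from the root, we define functions $\ph_U\colon U\to[0,1]$ and $\mu_U\colon U\to[0,\infty)$ satisfying
\begin{equation}\label{e:budget}
\ph_U(U)+\mu_U(U)\le K.
\end{equation}
Informally, $\ph_U(v)$ bounds the probability that the colour of $v$ is dictated from outside $U$, and $\mu_U$ is a reserve. Both functions vanish at the root.

At an internal node $U$, name the children so that
\[s=(\ph_U+\mu_U)(Y)\le(\ph_U+\mu_U)(A\setminus X).\]
If $s\le2\Delta$, we call $U$ \emph{small}, and put $\sigma=0$ and
\[\ph_A=\ph_U,\qquad \mu_A=\mu_U+(s/k)\one_X.\]
If $s>2\Delta$, we call $U$ \emph{large}, and put $\sigma=(s-3\Delta/2)/(k-\ph_U(X))$ and
\[\ph_A=\min\{1,\theta(\ph_U+\sigma(1-\ph_U)\one_X)\},\qquad \mu_A=\theta\mu_U.\]
In both cases, we put
\[\ph_B=\min\{1,\theta(\ph_U+(1-\sigma)(1-\ph_U)\one_X)\},\qquad \mu_B=\theta\mu_U\one_Y.\]
All functions here are restricted to the relevant child. An edge of the tree is \emph{ageing} if it carries the factor $\theta$, that is, unless it joins a small node $U$ to $A_U$. For $U$ below $J$, the \emph{age} $\tau(J,U)$ is the number of ageing edges between $J$ and $U$. Both edges leading down from a large node are ageing, so each node $U$ has fewer than $T$ large proper ancestors $J$ with $\tau(J,U)<T$.

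\begin{lemma}\label{budget}
Every node satisfies~\eqref{e:budget}, and the following hold.
\begin{enumerate}[\upshape(1)]
\item At a large node, $1/(2\Lambda)\le s/(4k)\le\sigma\le1/2$.
\item The value $\ph_U(v)$ does not decrease as $U$ moves down the tree, and $\ph_{B_U}\ge1/2$ on $X_U$.
\item If $J$ is large, $v\in X_J\cap U$ and $\tau(J,U)\ge T$, then $\ph_U(v)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that~\eqref{e:budget} holds at an internal node $U$. If $U$ is small, then the left-hand side of~\eqref{e:budget} is at most $K-s+s|X|/k\le K$ at $A$, and at most $\theta(2\Delta+k)=K$ at $B$.

If $U$ is large, then $2s+\ph_U(X)\le K$ gives $\sigma\le1/2$, and $s>2\Delta$ gives the rest of (1). The left-hand side of~\eqref{e:budget} is at most
\[\theta\bigl(K-s+\sigma(k-\ph_U(X))\bigr)=\theta(k+3\Delta/2)\le K\]
at $A$, and at most
\[\theta\bigl(s+(1-\sigma)k+\sigma\ph_U(X)\bigr)=\theta(k+3\Delta/2)\le K\]
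at $B$. Part (2) is now immediate. For (3), note that $\ph(v)\ge\min\{1,\theta\sigma_J\}$ at both children of $J$, so $\ph_U(v)\ge\min\{1,\theta^T\sigma_J\}=1$.
\end{proof}

A leaf $P$ has at most $2K$ vertices with $\ph_P\ge1/2$. By splitting the colour classes of an $m$-colouring, we partition $P$ into at most $m+2K/\Lambda\le m+3\Delta$ non-empty independent sets, each containing at most $2\Lambda$ such vertices. These are the \emph{classes} of $P$; classes of different leaves are regarded as distinct. A class $C$ of $P$ is \emph{pure} if $\ph_P(C)\le1/10$, so all but at most $10K\le12k$ classes of $P$ are pure. Let $P^*$ be the union of the pure classes of $P$.

By Lemma~\ref{budget}(2), the sets $P^*$ belonging to different leaves are disjoint. Hence, if for a large node $U$ and a leaf $P$ below it we define
\[\rho_U(P)=\tfrac18\min\{\sigma_U,\ \ph_U(P^*)/k\},\]
then~\eqref{e:budget} gives
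\begin{equation}\label{e:rho}
\sum_P\rho_U(P)\le\frac{K}{8k}\le\frac14.
\end{equation}

\subsection*{Gluings}
A \emph{gluing} gives each vertex $v$ of each node $U$ a \emph{source} $\gamma_U(v)$, which is a class containing $v$ of some leaf below $U$. It also gives each node $U$ an equivalence relation on the classes of the leaves below $U$. The \emph{blocks} of $U$ are the parts of the partition of $U$ in which two vertices lie together when their sources at $U$ are equivalent. Blocks of the root are called \emph{final}.

Gluings are built from the leaves upwards. At a leaf, the source of a vertex is its class, and distinct classes are inequivalent. At an internal node $U$, we choose a set $D=D_U\subset X$, which must be empty if $U$ is small, and put
\[
\gamma_U(v)=\begin{cases}\gamma_A(v)&\text{if }v\in A\setminus D,\\ \gamma_B(v)&\text{if }v\in Y\cup D.\end{cases}
\]
The relation at $U$ is generated by the relations at $A$ and $B$, together with some merges of the following kind.

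A \emph{cell} at $U$ is a non-empty intersection of $X$ with a block of $B$. A pure class $C$ of a leaf below $A$ is \emph{eligible} at $U$ if it is equivalent at $A$ to no other class, and its \emph{trace}
\[X^C=\{v\in X:\gamma_A(v)=C\}\]
is non-empty. Distinct classes have disjoint traces. We write $a_U(P)$ for the number of classes of $P$ that are eligible at $U$. We are permitted to \emph{merge} an eligible class $C$ with a cell $Z$ when
\begin{equation}\label{e:merge}
X^C\subset D\qquad\text{and}\qquad\emptyset\ne Z\cap D\subset X^C.
\end{equation}
This makes $C$ equivalent to the classes $\gamma_B(v)$ with $v\in Z$. Each class may be merged with at most one cell; by~\eqref{e:merge}, each cell is merged with at most one class.

\begin{lemma}\label{blocks}
The following hold in every gluing.
\begin{enumerate}[\upshape(1)]
\item Every block is an independent set.
\item A block of an internal node $U$ that meets $Y_U$ either lies in $Y_U$ or meets $D_U$.
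\item At a large node, every cell and every trace has at most $2\Lambda$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
A block of $U$ that does not come from a merge is the intersection of $A\setminus D$ with a block of $A$, or of $Y\cup D$ with a block of $B$. Now suppose that $C$ is merged with $Z$, and let $\Gamma$ be the block of $B$ containing $Z$. By~\eqref{e:merge}, the resulting block is the union of a subset of $C\setminus X$, the set $\Gamma\cap Y$, and the non-empty set $Z\cap D\subset C\cap\Gamma$. No edge joins the first two of these sets. This proves (2), and (1) follows by induction.

If $C$ is an eligible class of $P$, then $\ph_P\ge\sigma\ge1/(2\Lambda)$ on $X^C$, so $|X^C|\le\Lambda/5$ by purity. Next, if $v\in X$ and $\gamma_B(v)$ is a class of the leaf $P$, then $\ph_P(v)\ge1/2$, so this class is not pure. A merge only adds one pure class to an equivalence class, so distinct classes that are not pure are never equivalent. Each cell therefore lies in a single class of some leaf $P$ and consists of vertices with $\ph_P\ge1/2$, which proves (3).
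\end{proof}

\subsection*{Weights}
We shall colour $G$ so that every final block is monochromatic. The order in which this is done is governed by weights $\omega_U\colon U\to[0,\infty)$, defined from a gluing as follows. The weights vanish at the root. For an internal node $U$, let
\[N_U=2\omega_U(Y_U)+2\sigma_Uk,\]
and for a child $W$ of $U$ and $v\in W$, let
\[
\omega_W(v)=\begin{cases}1&\text{if }\ph_W(v)\ge1/2,\\
\omega_U(v)+\one_{D_U}(v)+(N_U/R)\one_{X_U}(v)&\text{otherwise.}\end{cases}
\]
We record the contribution of the small nodes separately. If $\ph_U(v)<1/2$, let $\omega'_U(v)$ be the sum of $N_J/R$ over the small proper ancestors $J$ of $U$ with $v\in X_J$; otherwise, let $\omega'_U(v)=0$.

A block $\Gamma$ of $U$ is \emph{light} if $\omega_U(\Gamma)<1$, and \emph{heavy} otherwise.

\begin{lemma}\label{light}
The following hold in every gluing.
\begin{enumerate}[\upshape(1)]
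\item If $\omega_U(v)<1$, then $v$ has the same source at $U$ and at all ancestors of $U$.
\item Let $\Gamma$ be a light block of a child $W$ of $U$. Then $\Gamma$ is a light block of $U$, and hence is final. If $\Gamma$ meets $X_U$, then $W=A_U$, $\Gamma\cap D_U=\emptyset$ and $\omega_W(\Gamma)\ge\omega_U(\Gamma)+N_U/R$.
\item At most $2\omega_U(U)$ final blocks meet a heavy block of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ be a child of $U$, and suppose that $\omega_W(v)<1$. Then $\ph_W(v)<1/2$, so $\omega_U(v)\le\omega_W(v)$. If also $v\in X_U$, then $W=A_U$ by Lemma~\ref{budget}(2), $v\notin D_U$, and $\omega_W(v)=\omega_U(v)+N_U/R$. In all cases $\gamma_U(v)=\gamma_W(v)$, and (1) follows by induction.

For (2), it only remains to note that $\Gamma$ takes no part in a merge at $U$, since the blocks of $A_U$ and $B_U$ involved in a merge both meet $D_U$.

For (3), at most $\omega_U(U)$ vertices of $U$ have weight at least $1$, and $U$ has at most $\omega_U(U)$ heavy blocks. By (1), the vertices of weight less than $1$ in any one block of $U$ lie in a single final block.
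\end{proof}

\section{Proofs of the main results}\label{s:proof}
We first describe a random choice at a single node, then use it to build a gluing, and finally colour the blocks of that gluing.

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Bounded values of $k$ are covered by~\eqref{e:nguyen} and the monotonicity of $g$ in $k$, if $c_0$ is large enough. It therefore suffices to prove that $\chi(G)\le q$ in the setting of Section~\ref{s:prelim}.

Let $U$ be a large node, and suppose that the gluing has been fixed at all nodes strictly below $U$. For each leaf $P$, take a maximal collection of disjoint pairs of eligible classes of $P$ such that the two traces in each pair meet a common cell. For each pair, choose two vertices in such a cell, one from each trace, and call them a \emph{couple} of $P$. Call the unpaired eligible classes \emph{single}, and give each single class $C$ a \emph{representative} $v_C\in X^C$. By maximality,
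\begin{equation}\label{e:single}
\text{each cell meets the trace of at most one single class of each leaf.}
\end{equation}
A \emph{saving} for $P$ is a couple of $P$ contained in $D$, or a single class $C$ of $P$ that is merged with the cell containing $v_C$.

\begin{claim}\label{c1}
We may choose $D$ and the merges at $U$ randomly so that
\begin{enumerate}[\upshape(1)]
\item each vertex of $X$ lies in $D$ with probability $\sigma$,
\item the expected number of savings for each leaf $P$ below $U$ is at least $\frac34\rho_U(P)a_U(P)$, and
\item the choice is determined by at most $2k$ independent variables, each of which affects $O(\Lambda)$ vertices of $D$ and $O(\Lambda)$ savings.
\end{enumerate}
\end{claim}
\begin{proof}
\emph{Select} each single class of each leaf $P$ independently with probability $\rho_U(P)$. A vertex of $X$ is \emph{forced in} if it lies in the trace of a selected class. It is \emph{forced out} if it is not forced in and its cell contains the representative of a selected class. Let $x_v$ and $y_v$ be the probabilities of these two events for the vertex $v$. Then $x_v\le\sigma/8$, and $y_v\le1/4$ by~\eqref{e:rho} and~\eqref{e:single}, so
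\[p_v=\frac{\sigma-x_v}{1-x_v-y_v}\]
lies in $[0,1]$. Give each $v\in X$ a coin that shows heads with probability $p_v$. The two vertices of a couple are never forced in and lie in the same cell, so they have the same value of $p_v$, and we let them share a coin. Apart from this, the coins are independent of each other and of the selections. Let $D$ consist of the vertices forced in and the unforced vertices whose coins show heads. This gives (1).

We merge a selected class $C$ with the cell $Z$ containing $v_C$ whenever $Z$ meets the trace of no other selected class. In that case, $X^C$ is forced in and $Z\setminus X^C$ is forced out, so~\eqref{e:merge} holds. By~\eqref{e:rho} and~\eqref{e:single}, each single class of $P$ is merged with probability at least $\frac34\rho_U(P)$. Each couple of $P$ accounts for two eligible classes, and lies in $D$ with probability $\sigma\ge8\rho_U(P)$. This gives (2).

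A coin affects at most two vertices and no merges. The selection of $C$ affects $D$ only within $X^C$ and the cell containing $v_C$, and affects merges only at cells meeting $X^C$. Thus (3) follows from Lemma~\ref{blocks}(3).
\end{proof}

Next, we fix a good outcome at each large node. For a leaf $P$, let
\[\Sigma(P)=\frac12\sum_J\rho_J(P)a_J(P),\]
where the sum runs over the large ancestors $J$ of $P$.

\begin{claim}\label{c2}
There is a gluing in which
\begin{enumerate}[\upshape(1)]
\item each leaf $P$ meets at most $m+\ph_P(P)+4\Delta-\Sigma(P)$ final blocks,
\item $\omega_U(U)\le5k$ for every node $U$,
\item $|D_U|\le2\sigma_Uk$ and $N_U\le40\sigma_Uk$ for every large node $U$, and
\item $\omega'_P(P)\le\mu_P(P)/2+\Delta$ for every leaf $P$.
\end{enumerate}
\end{claim}
\begin{proof}
We work upwards, taking an outcome of Claim~\ref{c1} at each large node. We begin by identifying the quantities that these outcomes must control.

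\smallskip
\emph{The blocks meeting a leaf.}
Fix a leaf $P$. As we move from $P$ to the root, we \emph{watch} some vertices of $P$ and make some payments. At $P$, we pay $1$ for each vertex with $\ph_P=1$, and watch all the others. On passing from a node $W$ to its parent $U$, a watched vertex $v\in X_U$ \emph{moves} if it takes its source from the other child; this means that $v\in D_U$ if $W=A_U$, and that $v\notin D_U$ if $W=B_U$. We pay $1$ for each vertex that moves and stop watching it, with two exceptions. If a class of $P$ is merged at $U$, we pay nothing for its representative and keep watching it. If a couple of $P$ moves, we pay $1$ in total and keep watching both of its vertices. Note that the vertices in the trace of an eligible class of $P$ have never moved, and so are indeed being watched.

A vertex that is still watched at the root either has a source equivalent to a class of $P$, or last moved as part of a couple. The watched vertices of any one such couple lie in a single final block. Hence the number of final blocks meeting $P$ is at most $m+3\Delta$ plus the total payment.

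Let $\Pi_U(P)$ be the amount paid on reaching $U$, plus the sum of $\ph_U$ over the vertices then being watched. Thus $\Pi_P(P)=\ph_P(P)$, and $\Pi_V(P)$ is the total payment. Consider the step from $W$ to $U$. If $U$ is small, then nothing moves, since $D_U=\emptyset$ and $\ph_{B_U}=1$ on $X_U$. If $U$ is large but no vertex of $X_U$ is watched, then nothing moves and $a_U(P)=0$. In both cases, $\Pi_U(P)\le\Pi_W(P)$. By Lemma~\ref{budget}(3), this covers every step with $\tau(U,P)\ge T$.

Now let $U$ be any large ancestor of $P$, and make the random choice of Claim~\ref{c1} at $U$. Were it not for the two exceptions, a watched vertex $v\in X_U$ would contribute $1$ to $\Pi_U(P)$ if it moved, and $\ph_U(v)$ otherwise. The expected contribution would be $\ph_U(v)+\sigma(1-\ph_U(v))$ if $W=A_U$, and $\ph_U(v)+(1-\sigma)(1-\ph_U(v))$ if $W=B_U$; either way, this is at most $\ph_W(v)$. Since $\ph_U\le1/10$ on $P^*$, each saving for $P$ lowers the total by at least $4/5$. Therefore
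\begin{equation}\label{e:drift}
\mathbb{E}\,\Pi_U(P)\le\Pi_W(P)-\tfrac12\rho_U(P)a_U(P).
\end{equation}
At most $3k$ leaves are watching a vertex of $X_U$ before this step, since $P$ can be watching $v$ only if $v\in P^*$ or one of $\gamma_{A_U}(v)$ and $\gamma_{B_U}(v)$ is a class of $P$.

\smallskip
\emph{The weights.}
For $J$ large and $v\in X_J$, let $\xi_{J,v}=\one_{D_J}(v)$. Each of $\omega_U(u)$, $\omega'_U(u)$ and $N_U$ is an affine function of the variables $\xi_{J,v}$ with $J$ a proper ancestor of $U$. Its coefficients, including the constant term, are non-negative and do not depend on the gluing. We use a hat to denote the value of such a function when each $\xi_{J,v}$ is replaced by $\theta^{\tau(J,U)}\sigma_J$. We assert that, pointwise,
\begin{equation}\label{e:hat}
\hat\omega_U\le4(\ph_U+\mu_U)\qquad\text{and}\qquad\hat\omega'_U\le\mu_U/2.
\end{equation}

Suppose that~\eqref{e:hat} holds at $U$, so that $\hat N_U\le8s+2\sigma k$, and let $v$ lie in a child $W$ of $U$. We may assume that $\ph_W(v)<1/2$, as otherwise both bounds are clear. Let $\theta'$ be $\theta$ if the edge $UW$ is ageing, and $1$ if not. Since the coefficients are non-negative,
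\[\hat\omega_W(v)\le\theta'\bigl(\hat\omega_U(v)+(\sigma+\hat N_U/R)\one_X(v)\bigr).\]
The same holds for $\hat\omega'$, where the second term is absent if $U$ is large. The functions $\ph$ and $\mu$ are also multiplied by $\theta'$, so it is enough to compare the increments before this multiplication, when $v\in X$ and hence $W=A$. If $U$ is small, then the increment is at most $8s/R\le s/(2k)$, while $\mu$ grows by $s/k$. If $U$ is large, then the increment of $\hat\omega$ is at most $\sigma+34\sigma k/R\le2\sigma$, while $\ph$ grows by at least $\sigma/2$. This proves~\eqref{e:hat} by induction.

Deleting the ageing edges breaks the tree into vertical paths, each of which runs from its \emph{head} down to a large node or a leaf. Each path has two \emph{tests}. The first is $\omega_H(H)$, located at its head $H$. The second is located at its last node $U$, and is $\omega_U(Y_U)$ if $U$ is large, and $\omega'_U(U)$ if $U$ is a leaf.

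Fix a large node $J$, and call a test \emph{young} if it is located at a node $U$ strictly below $J$ with $\tau(J,U)<T$. We show that few young tests depend significantly on $D_J$. For $v\in X_J$ and $U$ strictly below $J$, let $b_U(v)$ be the coefficient of $\xi_{J,v}$ in $\omega_U(U)$; this is at most $1$ at the children of $J$. If $U$ is internal and $y$ is the coefficient of $\xi_{J,v}$ in $\omega_U(Y_U)$, then
\begin{equation}\label{e:coef}
b_{B_U}(v)\le y\qquad\text{and}\qquad b_{A_U}(v)\le b_U(v)-y+2ky/R\le b_U(v)-y/2.
\end{equation}
It follows that the coefficient of $\xi_{J,v}$ in either test of a path with head $H$ is at most $b_H(v)\le1$. Summing~\eqref{e:coef} along this path shows that the values $b_{H'}(v)$, over the heads $H'$ whose parents lie on the path, add up to at most $2b_H(v)$. Hence the sum of $b_H(X_J)$ over all heads with $1\le\tau(J,H)<T$ is at most $2^Tk$. Consequently, in all but at most $2^{T+1}k$ young tests, the coefficients of the variables $\xi_{J,v}$ sum to less than $1$.

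\smallskip
\emph{Choosing the outcomes.}
At each large node $J$, with everything strictly below $J$ already fixed, we choose an outcome in which none of the following exceeds its expectation by more than $\Delta/T$: the size of $D_J$; the number $\Pi_J(P)$, for each leaf $P$ below $J$; and, for each young test, the sum of its terms involving the variables $\xi_{J,v}$.

As we have seen, this is automatic for all but at most
\[1+3k+2^{T+1}k=\exp\bigl(O(k^{1/8}\log k)\bigr)\]
of these quantities. By Claim~\ref{c1}(3) and McDiarmid's inequality, each of the others is too large with probability at most
\[\exp\left(-\Omega\left(\frac{\Delta^2}{T^2k\Lambda^2}\right)\right)=\exp\bigl(-\Omega(k^{1/4}/\log^2k)\bigr).\]
Since $k$ is large, a suitable outcome exists.

Summing~\eqref{e:drift} over the ancestors of $P$, of which fewer than $T$ contribute an error, gives $\Pi_V(P)\le\ph_P(P)-\Sigma(P)+\Delta$. This proves (1).

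Next, consider a test located at $U$, and a large proper ancestor $J$ of $U$. If $\tau(J,U)\ge T$, then $\xi_{J,v}\le1\le\theta^{\tau(J,U)}\sigma_J$ for all $v$. For each of the fewer than $T$ other choices of $J$, the terms involving $J$ exceed their value at $\xi_{J,v}=\sigma_J$ by at most $\Delta/T$ in total. So every test exceeds its hatted value by at most $\Delta$.

Together with~\eqref{e:hat}, this proves (4), and shows that $\omega_H(H)\le4K+\Delta\le5k$ at every head $H$. At a small node $U$, we have
\[\omega_A(A)\le\omega_U(U)-\omega_U(Y)+2k\omega_U(Y)/R\le\omega_U(U),\]
so (2) follows. Finally, at a large node, we have $s\le4\sigma k$ and $\Delta\le2\sigma k$, whence $|D|\le\sigma k+\Delta/T\le2\sigma k$ and $N\le2(4s+\Delta)+2\sigma k\le40\sigma k$, proving (3).
\end{proof}

Fix a gluing as in Claim~\ref{c2}. We colour its final blocks, which are independent sets, from a palette of $q$ colours by visiting the root. To \emph{visit} a node $U$, we do the following.
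\begin{enumerate}[(a)]
\item Colour, one at a time, the uncoloured final blocks that meet a heavy block of $U$.
\item If $U$ is internal, visit $A_U$ and then $B_U$. If $U$ is a leaf, colour its remaining classes.
\end{enumerate}
The order in which blocks are coloured does not depend on the colours chosen, and we first record some facts about it.

\emph{After step (a) at $U$, the uncoloured vertices of $U$ are exactly those in its light blocks.} Indeed, light blocks are final, so step (a) does not touch them, and we need only check that they are uncoloured when the visit begins. This is clear at the root. By Lemma~\ref{light}(2), the light blocks of $A_U$ are light blocks of $U$, and those of $B_U$ are light blocks of $U$ disjoint from $A_U$. The visit to $A_U$ only colours blocks meeting $A_U$, so the assertion follows by induction. In particular, step (b) at $U$ colours only light blocks of $U$, and so colours nothing outside $U$.

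\emph{After step (a) at $A_U$, at most $N_U$ coloured final blocks meet $Y_U$.} The vertices of $Y_U$ with $\omega_U\ge1$ account for at most $\omega_U(Y_U)$ of these. By Lemma~\ref{light}(1), the other coloured vertices of $Y_U$ account for at most one final block for each block of $U$ that they meet. If such a block of $U$ lies in $Y_U$, then it is heavy, since otherwise it would still be uncoloured; there are at most $\omega_U(Y_U)$ of these. If not, then it meets $D_U$ by Lemma~\ref{blocks}(2), and there are at most $2\sigma_Uk$ of these.

Let $L_U$ be the set of colours on $Y_U$ at that moment, so that $|L_U|\le N_U$. No further vertex of $Y_U$ is coloured until the visit to $A_U$ is over. For a light block $\Gamma$ of $U$, let $F_U(\Gamma)$ be the union of the sets $L_J$ over the proper ancestors $J$ of $U$ with $\Gamma\cap X_J\ne\emptyset$. By Lemma~\ref{light}(2), the node $U$ lies below $A_J$ for each such $J$, and
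\begin{equation}\label{e:list}
|F_U(\Gamma)|\le R\,\omega_U(\Gamma)<R.
\end{equation}

\emph{During the visit to $U$, every coloured neighbour of $\Gamma$ outside $U$ has its colour in $F_U(\Gamma)$.} To see this, let $u\notin U$ be adjacent to $v\in\Gamma$, and let $J$ be the lowest ancestor of $U$ containing $u$. The edge $uv$ forces $v\in X_J$, so $U$ lies below $A_J$ and $u\in Y_J$.

\begin{claim}\label{c3}
Every step can be carried out so that the colouring remains proper.
\end{claim}
\begin{proof}
Step (a) is vacuous at the root. A block $\Gamma$ coloured in step (a) at a child $W$ of $U$ is a light block of $U$. Its neighbours outside $U$ carry fewer than $R$ colours by~\eqref{e:list}. Its neighbours in $W$ carry at most $2\omega_W(W)\le10k$ colours by Lemma~\ref{light}(3). If $W=A_U$, then its neighbours in $U\setminus W=Y_U$ carry at most $N_U\le11k$ colours. If $W=B_U$, then $A_U$ is already coloured, so $\Gamma\subset Y_U$ has no neighbours in $U\setminus W$. Since $R+21k<q$, some colour is available for $\Gamma$.

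It remains to carry out step (b) at a leaf $P$. Suppose that $P$ has $n$ light classes and that $n'$ colours already appear on $P$. Then $n'\le10k$, and by Claim~\ref{c2}(1),
\begin{equation}\label{e:count}
n+n'\le m+\ph_P(P)+4\Delta-\Sigma(P).
\end{equation}
Let $\mathcal C$ be the set of light pure classes of $P$, and call a colour \emph{bad} if it lies in $F_P(C)$ for at least $q/3$ classes $C\in\mathcal C$. We shall show that
\begin{equation}\label{e:bad}
\text{there are at most }\mu_P(P)+2\Delta+\Sigma(P)\text{ bad colours.}
\end{equation}

Say that a colour \emph{hits} a class $C\in\mathcal C$ at a proper ancestor $J$ of $P$ if it lies in $L_J$ and $C$ meets $X_J$. Let $n_J\le k$ be the number of classes in $\mathcal C$ that meet $X_J$. A bad colour hits at least $q/6$ classes at small nodes, or at least $q/6$ classes at large nodes. The number of colours of the first kind is at most
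\[\frac6q\sum_{J\text{ small}}N_Jn_J\le\frac{6R}{q}\,\omega'_P(P)\le\mu_P(P)+2\Delta,\]
by Claim~\ref{c2}(4).

Now let $J$ be a large ancestor of $P$. By Lemma~\ref{light}, a class $C\in\mathcal C$ is the source of all its vertices at every ancestor $I$ of $P$, and is disjoint from every such $D_I$, so it is never merged. If it meets $X_J$, then $P$ lies below $A_J$, and so $C$ is eligible at $J$. Thus $n_J\le a_J(P)$.

Call a colour \emph{ripe} at $J$ if it hits at least $q/20$ classes at large proper ancestors of $J$. If $I$ is such an ancestor and $v\in P^*\cap X_I$, then $\ph(v)$ increases by at least $9\sigma_I/10$ from $I$ to $A_I$. Summing over these $I$, we obtain
\[\sum_IN_In_I\le40k\sum_I\sigma_I|P^*\cap X_I|\le50k\,\ph_J(P^*).\]
So at most $1000k\ph_J(P^*)/q\le\ph_J(P^*)$ colours are ripe at $J$, and the number of them in $L_J$ is at most
\[\min\{40\sigma_Jk,\ \ph_J(P^*)\}\le320k\rho_J(P).\]
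A colour hits at most $q/20+k$ classes at the large nodes where it is not yet ripe. Hence a colour of the second kind hits at least $q/6-q/20-k\ge q/10$ classes at large nodes where it is ripe, and the number of such colours is at most
\[\frac{10}{q}\sum_{J\text{ large}}320k\rho_J(P)a_J(P)=\frac{6400k}{q}\,\Sigma(P)\le\Sigma(P).\]
This proves~\eqref{e:bad}.

Call a colour \emph{available} to a light class $C$ if it neither appears on $P$ nor lies in $F_P(C)$. It suffices to give the light classes distinct available colours, and we check Hall's condition. Each light class has at least $q-10k-R\ge q/2$ available colours, which deals with families of at most $q/2$ classes. A larger family contains at least $q/2-12k\ge q/3$ pure classes, so every colour that is neither bad nor already on $P$ is available to one of its members. By~\eqref{e:count}, \eqref{e:bad} and~\eqref{e:budget}, the number of such colours is at least
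\[q-n'-\mu_P(P)-2\Delta-\Sigma(P)\ge n+q-(m+K+6\Delta)\ge n.\]
Hall's theorem now completes the colouring of $P$.
\end{proof}

By Claim~\ref{c3}, the visit to the root produces a proper $q$-colouring of $G$, as required.
\end{proof}

The second theorem follows by comparing this with the known lower bound.

\begin{proof}[Proof of Theorem~\ref{mainthm2}]
Let $k=\lceil\alpha n\rceil$ and $m=n-k-\lceil c_0k^{7/8}\rceil-1$. Since $\alpha<1/10001$, we have $m\ge10^4k$ for large $n$, and Theorem~\ref{mainthm} gives the first assertion. By~\cite{Alon}, we have $g(n-k+3,k)\ge n$, so some graph of chromatic number at least $n$ has no $k$-connected subgraph of chromatic number greater than $n-k+2$. Any subgraph of it with chromatic number exactly $n$ gives the second assertion.
\end{proof}

\section{Conclusion}\label{s:conc}
The main remaining question is whether $g(k,k)=(2+o(1))k$. This is closely tied to the range treated here, because
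\begin{equation}\label{e:diag}
g(m+1,m+1)\ge g(m,k)+m+1-k
\end{equation}
whenever $k\le m$, by a construction in the spirit of the one in~\cite{Alon}.

Indeed, let $G$ attain $g(m,k)$, let $r=m+1-k$, and take $r$ disjoint copies of $K_r$. For each set $S$ consisting of one vertex from each copy, add a new copy of $G$ joined completely to $S$. Every proper colouring uses $r$ colours on some $S$, so the resulting graph has chromatic number at least $g(m,k)+r$. Any $(m+1)$-connected subgraph lies within one copy of $G$ and its independent set $S$. Deleting $S$ leaves a $k$-connected subgraph of $G$, so the original subgraph is $m$-colourable. This proves~\eqref{e:diag}.

Thus the estimate $g(k,k)=(2+o(1))k$ holds if and only if $g(\lceil\lambda k\rceil,k)=(\lambda+1+o(1))k$ for every fixed $\lambda\ge1$. We have established the latter for all $\lambda\ge10^4$. Reaching $\lambda=1$ seems to need a further idea, since the greedy step (a) requires a palette several times larger than $k$.

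It would also be good to remove the error term in Theorem~\ref{mainthm}. We know of no obstruction to the equality $g(m,k)=m+k-3$ for $k\ge2$ and $m\ge10^4k$; for $k=3$, it follows from a theorem of Bonnet, Feghali, Nguyen, Scott, Seymour, Thomass\'e and Trotignon~\cite{Bonnet}. Finally, unlike the method of~\cite{GN}, our argument relies on giving a whole independent set one colour, and it says nothing about list colouring.

\end{document}
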